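\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{{\bf 1}}
\begin{document}

\title{Ballot Paths, Front Amplitude, and Uniform Asymptotics
in the Random Multisection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an interval whose pieces are each broken into $m$ random
fragments at every stage. The initial length for which the longest
fragment of stage $n$ has length of order one grows as
$x_n\simeq A_m n^{\beta}\rho^n$, where only the exponents are known
explicitly. We determine the amplitude $A_m$, and the whole distribution
of the longest fragment, to all orders in the parameter
$\epsilon\approx(2\pi\ln m)^{-1/2}$. The error bounds are rigorous and
uniform in $n$, from the first stage to the traveling wave at $n=\infty$.
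The first correction is given explicitly for every $n$, and the second
for $n=\infty$. The same expansion describes the height of random $m$-ary
search trees, uniformly in the number of keys. The proof rests on an exact
equation for the front whose kernel is a sum over ballot paths.
\end{abstract}

\maketitle

For independent random variables, extreme value theory supplies both the
limiting law of the maximum and its location~\cite{Gumbel}. For variables
correlated through a tree, such as polymer energies~\cite{DS} or depths in
a search tree~\cite{MK}, it supplies less. The limiting law is
characterized only through a nonlinear equation, and its location contains
an undetermined constant.

The theory of traveling waves meets the same obstacle. The position of a
front invading an unstable state consists of a linear term, a logarithmic
delay~\cite{Bram}, a constant, and corrections that vanish at long
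times~\cite{EvS,NRR,BBD,Graham}. The terms on either side of the constant
are universal and have been computed. The constant depends on the
nonlinearity and on the entire history of the front, and these
calculations leave it free. (Its asymptotics are known for the Fisher--KPP
equation with very small initial data~\cite{MRR}.)

Can one compute the constant, and the shape of the wave, in an extreme
value problem? We show that for random fragmentation both can be found to
every order in an expansion for a large number of fragments per break-up.
The expansion follows the front through all stages of its evolution.

In the random $m$-section problem, an interval of length $x$ is cut at
$m-1$ independent uniform points, and the operation is repeated
independently on every piece. Let $x\ell_n$ be the length of the longest of
the $m^n$ pieces at stage $n$. The quantities of interest are
$P_n(x)=\Prob(x\ell_n<1)$ and the front position
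$x_n=\int_0^\infty P_n(x)\,dx=\av{1/\ell_n}$. Building on
Refs.~\cite{Dev,HO}, Krapivsky and Majumdar~\cite{KM} used front selection
to obtain
\begin{equation}
x_n\sim n^{\beta}\rho^n,\qquad \beta=\frac{3}{2\mu},
\label{km}
\end{equation}
up to an unspecified amplitude. Their equations for $\mu>0$ and $\rho$ are
equivalent to
\begin{equation}
\sum_{l=1}^{m-1}\Big[\ln\Big(1+\frac{\mu}{l}\Big)-\alpha_l\Big]=\ln m,
\qquad \mu\ln\rho=\sum_{l=1}^{m-1}\alpha_l,
\qquad \alpha_l=\frac{\mu}{\mu+l}.
\label{mu}
\end{equation}
They also found $\mu\approx\ln m$ and $\rho\approx m/\ln m$ for large $m$.

For fixed $m$ this picture is now rigorous. The logarithmic delay was proved
for binary trees in Ref.~\cite{RD} and for branching random walks in
Ref.~\cite{ABR}. Chauvin and Drmota~\cite{CD} proved convergence to a
traveling wave, and A\"{\i}d\'ekon's theorem~\cite{Aid} implies that
$n^\beta\rho^n\ell_n$ converges in law. That limit involves an unevaluated
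constant and the limit of a martingale, and the theorem gives no control of
the dependence on $m$. Growing branching numbers were considered for random
energy models by Cook and Derrida~\cite{Cook}. Kistler and
Schmidt~\cite{KS} proved a Gumbel limit for Gaussian trees whose depth is
a power of $\ln m$, and Belloum~\cite{Bel} obtained the limiting extremal
process for more general walks with growing blocks. These theorems are the
closest to our work. They are counterparts of the zeroth order of the
expansion below, where the law has the same shape as for independent
variables.

To state our results we introduce
\begin{equation}
\sigma^2=\sum_{l=1}^{m-1}\alpha_l^2,\qquad
\epsilon=\frac{1}{\sqrt{2\pi\sigma^2}},\qquad
L=\ln\frac1\epsilon,\qquad \delta=\epsilon L,\qquad
y_n=\epsilon^{-1/\mu}n^\beta\rho^n .
\end{equation}
As $m\to\infty$ one has $\sigma^2\approx\ln m$, so $\delta\to0$. The variable
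$T_n=\mu\ln(y_n\ell_n)$ has distribution function $P_n(y_ne^{-t/\mu})$.
We prove that {\em for every integer $q\ge0$ there are constants $m_q$ and
$C_q$ such that, for all $m\ge m_q$, all $n\ge1$ and all $t\ge-L$,}
\begin{equation}
\bigg|P_n\big(y_ne^{-t/\mu}\big)
-\exp\Big[-e^{-t}\sum_{i=0}^{q}\epsilon^iF_{i,n}(t,L)\Big]\bigg|
\le C_q\,\delta^{q+1}e^{-|t|/2}.
\label{main}
\end{equation}
{\em For $t\le-L$ the probability is at most $e^{-1/(2\epsilon)}$. Here
$F_{0,n}=1$, and $F_{i,n}$ is a polynomial of total degree at most $i$. Its
coefficients do not depend on $m$ and converge as $n\to\infty$, and
Eq.~(\ref{main}) also holds for the limiting law.}

All the polynomials follow by iterating Eq.~(\ref{master}) below. Let
$\gamma$ be Euler's constant, and write $\chi=t-\gamma$,
$\Lambda=L+1-\gamma$ and $\omega_{k,n}=\{n/[k(n-k)]\}^{3/2}$. Then
\begin{equation}
F_{1,n}=c_n\chi+D_n,\qquad
c_n=\frac12\sum_{k=1}^{n-1}\omega_{k,n},\qquad
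D_n=\frac12\sum_{k=1}^{n-1}\omega_{k,n}(\Lambda-\ln\omega_{k,n}).
\label{F1}
\end{equation}
The moments of $T_n$ and the front position have complete expansions as well,
again uniformly in $n\ge1$. They begin with
\begin{equation}
\mu\ln\frac{x_n}{n^\beta\rho^n}=L-\gamma-\epsilon D_n+O(\delta^2),
\qquad
{\rm Var}\,T_n=\frac{\pi^2}{6}(1+2\epsilon c_n)+O(\delta^2).
\label{xn}
\end{equation}
For $n\to\infty$ we evaluate one more order. It involves
\begin{equation}
c=\zeta(\tfrac32),\qquad D=c\Lambda-\tfrac32\zeta'(\tfrac32),\qquad
B=\sum_{i,j\ge1}(ij)^{-3/2}\Big(\Lambda+\frac32\ln\frac{ij}{i+j}\Big)^2,
\end{equation}
where $c$ and $D$ are the limits of $c_n$ and $D_n$. The amplitude
$A_m=\lim_{n\to\infty}x_n/(n^\beta\rho^n)$ and the squared width of the wave
satisfy
\begin{align}
\mu\ln A_m&=L-\gamma-\epsilon D
+\epsilon^2\Big[\frac B4+\frac{c^2}{4}\Big(1+\frac{7\pi^2}{6}\Big)
+\frac{\pi^3}{6}\Big]+O(\delta^3),
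\label{amp}\\
{\rm Var}\,T_\infty&=\frac{\pi^2}{6}+\frac{\pi^2}{3}\,c\,\epsilon
+\Big[\frac{\pi^2}{3}-\zeta(3)\Big]c^2\epsilon^2+O(\delta^3).
\label{var}
\end{align}
In particular, $A_m^{\,\mu}\simeq e^{-\gamma}\sqrt{2\pi\ln m}$.

The proof has three parts. We separate the recursion into a random walk step
and a local nonlinearity. We then derive an exact equation in which the
history of the front enters with a factor $\epsilon$. Finally, we iterate
that equation. Throughout, $m$ is large. The constants $C$, the $O$ symbols
and the threshold on $m$ may depend on the order $q$ and on a small number
$\eta$ introduced below, but on nothing else. In particular, they never
depend on $n$.

We start with the recursion. Let $r_1,\ldots,r_m$ be the length fractions in
one break-up. Each has density $(m-1)(1-r)^{m-2}$ and moments
$\av{r_1^z}=\prod_{l=1}^{m-1}(1+z/l)^{-1}$. Put $V_i=\mu\ln(\rho r_i)$ and
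$u_n(y)=\Prob[\mu\ln(\rho^n\ell_n)>y]$. Conditioning on the first break-up
gives
\begin{equation}
1-u_n(y)=\Big\langle\prod_{i=1}^m[1-u_{n-1}(y-V_i)]\Big\rangle,
\qquad u_0(y)=\one_{y<0}.
\label{rec}
\end{equation}
We claim that $\lambda_n(y)=m\av{u_{n-1}(y-V_1)}$ satisfies
\begin{equation}
u_n\le\lambda_n,\qquad
0\le u_n-\big(1-e^{-\lambda_n}\big)
\le\min\big(\tfrac12\lambda_n^2,\;Cm^{-1/4}\big).
\label{pois}
\end{equation}

To see this, write the right side of Eq.~(\ref{rec}) as
$\Pi=\av{\prod_i[1-g(r_i)]}$, where $g$ is nondecreasing with values in
$[0,1]$, and let $\lambda=m\av{g(r_1)}$. The Dirichlet vector $(r_i)$ is
negatively associated~\cite{JP}. Thus the mean of a product of nonnegative
nonincreasing functions of distinct components is at most the product of
the means. Together with the union bound, this gives
$1-\lambda\le\Pi\le(1-\lambda/m)^m\le e^{-\lambda}$, which proves everything
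except the bound $Cm^{-1/4}$. For that bound write $r_i=E_i/\sum_jE_j$ with
independent unit exponentials. By Chebyshev's inequality, the denominator is
below $m'=m-m^{2/3}$ with probability at most $m^{-1/3}$. Hence
\[
\Pi\ge(1-\lambda'/m)^m-m^{-1/3}\ge e^{-\lambda'}-2m^{-1/3},
\qquad \lambda'=m\av{g(E_1/m')}.
\]
On $r\le3\ln m/m$ the densities of $E_1/m'$ and $r_1$ have ratio
$1+O(m^{-1/3}\ln m)$, and larger $r$ contribute at most $1/m$ to $\lambda'$.
Therefore $\lambda'\le\lambda(1+Cm^{-1/4})+1/m$. Since
$\lambda e^{-\lambda}\le1$, Eq.~(\ref{pois}) follows.

The linear part of the recursion becomes a random walk after the usual
exponential tilt. Set $w_n=e^yu_n$, $W_n=e^y\lambda_n$ and
$p(x)\,dx=me^x\,\Prob(V_1\in dx)$. Then
\begin{equation}
W_n=p*w_{n-1},\qquad
\hat p(\theta)=\int e^{{\rm i}\theta x}p(x)\,dx
=\prod_{l=1}^{m-1}\frac{e^{{\rm i}\theta\alpha_l}}{1+{\rm i}\theta\alpha_l},
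\label{walk}
\end{equation}
where we used Eq.~(\ref{mu}). So $p$ is a probability density with mean zero
and variance $\sigma^2$. As $w_n\le W_n$, all these functions are bounded by 1.

The summand in the first of Eqs.~(\ref{mu}) is $\varphi(l/\mu)$, where
$\varphi(x)=\ln(1+1/x)-1/(1+x)$ is positive and decreasing, with
$\int_0^\infty\varphi=1$. Comparison with the integral confirms that
$\mu/\ln m\to1$. For $d\ge2$, the Euler--Maclaurin formula expands
$\kappa_d=\sum_l\alpha_l^d=\mu/(d-1)-\frac12+\cdots$ to all orders in $1/\mu$,
because the cutoff at $l=m$ costs only $O(\mu^d/m)$. Since $\kappa_2=\sigma^2$,
both $1/\mu=2\pi\epsilon^2+\cdots$ and the ratios $\kappa_d/\kappa_2\le1$ have
asymptotic series in $\epsilon^2$ with constant coefficients.

Write the density after $j$ steps as
$p_j(x)=\epsilon j^{-1/2}h_j(x/\sqrt j)$. With $J=\sigma^2j$, Fourier
inversion gives
\[
h_j(\xi)=\int\frac{d\theta}{\sqrt{2\pi}}\,
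e^{-{\rm i}\theta\xi/\sigma}\,\hat p\big(\theta/\sqrt J\big)^j .
\]
The inequality $1+\alpha_l^2x\ge(1+x)^{\alpha_l^2}$ bounds the modulus of the
integrand by $(1+\theta^2/J)^{-J/2}$, which decreases with $J$. Hence
$0\le h_j\le C$, and the region $|\theta|>\sigma^{1/3}$ contributes less than
any power of $\epsilon$. In the remaining region
\[
\hat p\big(\theta/\sqrt J\big)^j=\exp\Big[-\frac{\theta^2}{2}
+\sum_{d\ge3}\frac{(-{\rm i}\theta)^d}{d}\,
\frac{\kappa_d}{\kappa_2}\,J^{1-d/2}\Big],
\]
and the sum is $O(|\theta|^3/\sigma)=O(1)$. We expand its exponential and
$e^{-{\rm i}\theta\xi/\sigma}$ by Taylor's formula and integrate against the
Gaussian. The first-order terms are odd in $\theta$, so
\begin{equation}
h_j(\xi)=1+\sum_{i=2}^q\epsilon^ih^{(i)}_j(\xi)
+O\big(\epsilon^{q+1}(1+|\xi|)^{q+1}\big).
\label{local}
\end{equation}
Here $h_j^{(i)}$ is a fixed polynomial in $\xi$ and $j^{-1/2}$ of degree at
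most $i$, and $h_j^{(2)}$ is homogeneous of degree two.

We now turn to the exact equation. It is familiar that the nonlinearity acts
roughly as an absorbing wall~\cite{Bram,BD}, and ballot identities along a
suitably tilted line underlie the leading-order results of
Refs.~\cite{KS,Bel}. We choose a separate straight wall for each observation
point $(n,y)$, passing through that point, and keep the difference from the
true nonlinearity as a source.

Let $Z_j$ be a random walk started at zero with step density $p(v-z)$. Define
the weight of ballot paths by
$K_j(z)\,dz=\Prob(Z_1>0,\ldots,Z_{j-1}>0,\ Z_j\in dz)$, for $z$ of either
sign. For any slope $v$, and with $W_0=0$,
\begin{equation}
W_n(y)=\sum_{j=1}^n\int dz\,K_j(z)
\big[w_{n-j}(y-vj+z)-\one_{z>0}\,W_{n-j}(y-vj+z)\big].
\label{tele}
\end{equation}
Indeed, by Eq.~(\ref{walk}), the subtracted term with index $j$ equals the
first term with index $j+1$. The sum telescopes to the first term with $j=1$,
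which is $W_n(y)$.

Because the walk starts on the wall, $K_j$ is given by the Spitzer--Baxter
identities~\cite{Feller}. For $|s|<1$ and either choice of sign,
\[
1\pm\sum_{j\ge1}s^j\int_{\pm z>0}e^{{\rm i}\theta z}K_j(z)\,dz
=\exp\Big[\pm\sum_{j\ge1}\frac{s^j}{j}
\int_{\pm z>0}e^{{\rm i}\theta z}p_j(vj-z)\,dz\Big].
\]
We take $v=-3\ln n/(2n)$, write $K_j=\epsilon j^{-3/2}R_{j,n}$ for
$1\le j\le n$, and expand the exponential. Both signs of $z$ lead to the same
formula,
\begin{equation}
R_{j,n}(z)=\sum_{d=1}^{j}\frac{(\epsilon z)^{d-1}}{d!\,(d-1)!}
\sum_{j_1+\cdots+j_d=j}\Big(\frac{j}{j_1\cdots j_d}\Big)^{3/2}
\Big\langle\prod_{i=1}^d
h_{j_i}\Big(v\sqrt{j_i}-\frac{z\Delta_i}{\sqrt{j_i}}\Big)\Big\rangle,
\label{R}
\end{equation}
where $j_i\ge1$ and $(\Delta_i)$ is uniform on the simplex $\Delta_i\ge0$,
$\sum_i\Delta_i=1$.

The largest $j_i$ is at least $j/d$. Summing freely over the other parts gives
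\begin{equation}
\Omega_d(j)\equiv\sum_{j_1+\cdots+j_d=j}
\Big(\frac{j}{j_1\cdots j_d}\Big)^{3/2}\le d^{5/2}c^{d-1},
\qquad \lim_{j\to\infty}\Omega_d(j)=d\,c^{d-1},
\label{Omega}
\end{equation}
the limit following by dominated convergence. Also, $|v|\sqrt{j_i}\le|v|\sqrt n$
is bounded. We insert Eq.~(\ref{local}) in the terms of Eq.~(\ref{R}) with
$d\le q+1$, and use $h_j\le C$ in the others. This yields
$0\le R_{j,n}(z)\le Ce^{C\epsilon|z|}$ and
\begin{equation}
R_{j,n}(z)=\sum_{i=0}^q\epsilon^iR^{(i)}_{j,n}(z)
+O\big(\epsilon^{q+1}(1+|z|)^{q+1}e^{C\epsilon|z|}\big).
\label{Rexp}
\end{equation}
The polynomial $R^{(i)}_{j,n}$ has degree at most $i$, and its coefficients are
independent of $m$ and bounded over $1\le j\le n$. The first two are
$R^{(0)}_{j,n}=1$ and $R^{(1)}_{j,n}=\frac12\Omega_2(j)z=c_jz$.

Next we move to the frame of the front. Let $a_n=-L-\frac32\ln n$, so that
$u_n(a_n+t)=\Prob(T_n>t)$, and define
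\[
f_n(t)=e^t\lambda_n(a_n+t),\qquad
\psi_n(t)=e^tu_n(a_n+t)-\one_{t>0}\,f_n(t).
\]
Set $y=a_n+t$ and $j=n-k$ in Eq.~(\ref{tele}). For $k=0$ the argument of $w_0$
is $z+t-L$. For $k\ge1$ the argument of $w_k$ is $a_k+z+\tau$, where
\[
\tau=t+b_{k,n},\qquad b_{k,n}=\frac32\Big(\ln k-\frac kn\ln n\Big).
\]
Dividing by $e^{a_n}=\epsilon n^{-3/2}$, we obtain the exact equation
\begin{equation}
\begin{split}
f_n(t)={}&\int_{-\infty}^0 e^sR_{n,n}(s+L-t)\,ds\\
&+\epsilon\sum_{k=1}^{n-1}\omega_{k,n}
\Big[\int_{-\infty}^{\infty}R_{n-k,n}(s-\tau)\,\psi_k(s)\,ds
+\int_0^{\tau}R_{n-k,n}(s-\tau)\,f_k(s)\,ds\Big].
\end{split}
\label{master}
\end{equation}

Our choice of slope keeps the wall near the front at both ends of the history,
where the weights $\omega_{k,n}$ are concentrated. With $k_*=\min(k,n-k)$ we
have $(k_*/n)\ln n\le\ln k_*+1/e$, and so $|b_{k,n}|\le\frac32(1+\ln k_*)$.
Since $\omega_{k,n}\le(2/k_*)^{3/2}$,
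\begin{equation}
\sup_n\sum_{k=1}^{n-1}\omega_{k,n}\,e^{|b_{k,n}|/4}<\infty .
\label{sum}
\end{equation}
This bound is the source of the uniformity in $n$.

We can now prove that, for every $q\ge0$ and every $0<\eta\le1/8$,
\begin{equation}
f_n(t)=\sum_{i=0}^q\epsilon^iF_{i,n}(t,L)+O\big(\delta^{q+1}e^{\eta|t|}\big),
\label{fexp}
\end{equation}
where $F_{i,n}$ has total degree at most $i$ and coefficients that are
independent of $m$ and bounded in $n$. We take $m$ so large that the exponent
in Eq.~(\ref{Rexp}) obeys $C\epsilon\le\eta/4$. That equation shows directly
that the first integral in Eq.~(\ref{master}) has an expansion of the form
(\ref{fexp}), with leading term 1. For the other two integrals we use
\begin{equation}
\int_{-\infty}^\infty e^{\eta|s-\tau|/2}e^{-|s|/2}\,ds
+\Big|\int_0^\tau e^{\eta|s-\tau|/2}e^{\eta|s|}\,ds\Big|\le Ce^{\eta|\tau|}.
\label{conv}
\end{equation}

The case $q=0$ is an induction on $n$. Suppose that $f_k(s)\le2e^{\eta|s|}$ for
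all $k<n$, which is vacuous for $n=1$. We have $|\psi_k(s)|\le e^s$ for $s\le0$,
and Eq.~(\ref{pois}) gives $|\psi_k(s)|\le\frac12e^{-s}f_k(s)^2$ for $s>0$. Thus
$|\psi_k(s)|\le2e^{-|s|/2}$. Equations (\ref{master}), (\ref{sum}) and
(\ref{conv}) then give $|f_n(t)-1|\le C\delta e^{\eta|t|}$, with $C$ independent
of $n$. Once $m$ is so large that $C\delta\le1$, the induction closes.

Higher orders are an induction on $q$. Let
$\Psi(s,f)=e^s[1-\exp(-e^{-s}f)]-\one_{s>0}f$. By Eq.~(\ref{pois}),
\begin{equation}
\psi_k(s)=\Psi\big(s,f_k(s)\big)+O\big(m^{-1/32}e^{-|s|/2}\big).
\label{psi}
\end{equation}
For $s>0$ we have bounded the minimum in Eq.~(\ref{pois}) by
$C\lambda_k^{7/4}m^{-1/32}$ and used $f_k\le2e^{s/8}$. Note that $m^{-1/32}$ is
smaller than any power of $\epsilon$. Furthermore, for all $f\ge0$,
\begin{equation}
\Psi(s,f)=\sum_{i=0}^q\Psi_i(s)(f-1)^i
+O\big(e^{-|s|}(1+f)|f-1|^{q+1}\big),
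\qquad |\Psi_i(s)|\le Ce^{-|s|},
\label{Psi}
\end{equation}
where the $\Psi_i$ are the Taylor coefficients at $f=1$. For $s>0$ this holds
because every $f$-derivative of $\Psi$ is bounded by $(1+f)e^{-s}$. For $s\le0$
and $f\ge1/2$, the $i$th derivative has modulus
$e^{(1-i)s}\exp(-e^{-s}f)\le Ce^s$. For $s\le0$ and $f<1/2$, every term is
$O(e^s)$ while $|f-1|>1/2$.

Assume Eq.~(\ref{fexp}) at order $q$ for all $\eta$. We insert it, with an
exponent smaller than $1/(2q+4)$, into Eqs.~(\ref{psi}) and (\ref{Psi}), and get
\[
\psi_k(s)=\sum_{i=0}^q\epsilon^i\psi_k^{(i)}(s,L)
+O\big(\delta^{q+1}e^{-|s|/2}\big).
\]
Here $\psi_k^{(i)}$ is a polynomial in $L$ of degree at most $i$, with
coefficients that are $O(e^{-|s|/2})$ uniformly in $k$. Now substitute this
expansion and Eqs.~(\ref{Rexp}) and (\ref{fexp}) into the bracket of
Eq.~(\ref{master}). The coefficient of $\epsilon^i$ is a polynomial in
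$(\tau,L)$ of total degree at most $i+1$, with bounded coefficients. By
Eq.~(\ref{conv}), the remainder after order $q$ is
$O(\delta^{q+1}e^{\eta|\tau|})$. Summing over $k$ with the help of
Eq.~(\ref{sum}) and multiplying by $\epsilon$ gives Eq.~(\ref{fexp}) at order
$q+1$.

To deduce Eq.~(\ref{main}), we use Eq.~(\ref{pois}) to replace $\Prob(T_n\le t)$
by $\exp[-e^{-t}f_n(t)]$. On $t\ge-L$ this costs $O(m^{-1/8}e^{-|t|/2})$. We then
replace $f_n$ by its expansion. For $t\ge0$ the error is
$O(\delta^{q+1}e^{-(1-\eta)t})$. For $-L\le t\le0$, both $f_n$ and its expansion
exceed $1/2$, because $\delta e^{\eta L}\to0$. The error is then at most
$C\delta^{q+1}e^{(1+\eta)|t|}\exp(-\frac12e^{|t|})$. This proves
Eq.~(\ref{main}). The bound for $t\le-L$ follows from $f_n(-L)\ge1/2$ and
monotonicity.

The front position $x_n=y_n\av{e^{-T_n/\mu}}$ requires one more estimate, on the
far tail. Put $y_0=\epsilon^{-1/\mu}$ and $\bar P(z)=\sup_{n\ge0}P_n(zy_n)$. By
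Eq.~(\ref{main}), $\bar P(z)\le1/2$ for $z\ge1$. Negative association gives
$P_{n+1}(x)\le\av{P_n(xr_1)}^m$. Moreover, $y_{n+1}\ge\rho y_n$ and
$\Prob(r_1<r)\le mr$, while Eq.~(\ref{mu}) implies
$\rho\ge(m+\mu)/(1+\mu)\ge m/(2\mu)$. Splitting the average at
$r_1=1/(\rho\sqrt z)$, we find
\[
\bar P(z)\le\big[2\mu z^{-1/2}+\bar P(\sqrt z)\big]^m .
\]
For $\mu^4\le z\le\mu^8$ this is at most $(2/\mu+1/2)^m\le z^{-3}$. For
$z>\mu^8$, the bound $\bar P(\sqrt z)\le z^{-3/2}$ makes the bracket smaller than
$z^{-1/4}$. By induction, $\bar P(z)\le z^{-3}$ for all $z\ge\mu^4$, and hence
$\Prob(T_n<-s)\le\mu^{12}e^{-3s/\mu}$. A weighted geometric mean with the bound
$e^{-1/(2\epsilon)}$ gives
\begin{equation}
\Prob(T_n<-s)\le\mu^8e^{-1/(6\epsilon)}e^{-2s/\mu},\qquad s\ge L .
\label{tail}
\end{equation}
The event $T_n<-L$ therefore contributes less than any power of $\epsilon$ to
$\av{|T_n|^de^{|T_n|/\mu}}$, for each fixed $d$. Expanding the exponential in
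Eq.~(\ref{main}) and integrating gives complete expansions of all moments of
$T_n$. Taylor's formula in $1/\mu$ then gives one for $\mu\ln\av{e^{-T_n/\mu}}$.

To pass to $n=\infty$ we use A\"{\i}d\'ekon's theorem~\cite{Aid}. It applies to a
supercritical nonlattice branching random walk with $\av{\sum e^{V_i}}=1$,
$\av{\sum V_ie^{V_i}}=0$ and $\av{\sum V_i^2e^{V_i}}<\infty$, under an
integrability condition for which a finite second moment of
$\sum(1+|V_i|)e^{V_i}$ suffices. It states that the maximum plus $\frac32\ln n$
converges in law to a randomly shifted Gumbel variable. The hypotheses hold here,
since there are $m$ displacements, all bounded above. Thus $T_n\to T_\infty$ in
law for each $m$. By Eqs.~(\ref{main}) and (\ref{tail}), the moments of $T_n$ and
the ratio $x_n/y_n$ converge too. Any subsequential limit of the bounded
coefficients of the $F_{i,n}$ gives an expansion (\ref{main}) of the law of
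$T_\infty$. An expansion in the functions $\epsilon^iL^j$ is unique, so the
coefficients converge. This completes the proof of the main statement.

It remains to evaluate the first coefficients. Let $G$ have the Gumbel
distribution $\exp(-e^{-s})$, with mean $\gamma$, variance $\nu=\pi^2/6$ and third
cumulant $2\zeta(3)$, and let $E$ be an independent unit exponential. Then
$\Psi_0(s)=\Prob(G-E\le s)-\one_{s>0}$ and $\Psi_1(s)=\Prob(G\le s)-\one_{s>0}$.
For any polynomial $Q$ it follows that
\[
\int Q\Psi_0+\int_0^\tau Q=\Big\langle\int_{G-E}^\tau Q\Big\rangle,
\qquad
\int Q\Psi_1+\int_0^\tau Q=\Big\langle\int_{G}^\tau Q\Big\rangle .
\]
The terms of order $\epsilon$ in Eq.~(\ref{master}) are therefore
\[
F_{1,n}=c_n(L-t-1)+\sum_k\omega_{k,n}(t+b_{k,n}+1-\gamma).
\]
Since $b_{k,n}+b_{n-k,n}=-\ln\omega_{k,n}$, this is Eq.~(\ref{F1}). At the next
order, with $b=b_{k,n}$,
\begin{equation}
\begin{split}
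F_{2,n}={}&\big\langle R^{(2)}_{n,n}(L-t-E)\big\rangle
+\sum_{k=1}^{n-1}\omega_{k,n}\Big\{\frac{c_k}{2}\big[(\chi+b)^2-\nu\big]
+D_k(\chi+b)\\
&\hspace{12em}-\frac{c_{n-k}}{2}\big[(\chi+b+1)^2+\nu+1\big]\Big\}.
\end{split}
\label{F2n}
\end{equation}

As $n\to\infty$, the $d=1$ contribution to $R^{(2)}_{n,n}$ vanishes because
$h_n^{(2)}$ is homogeneous, and there is none from $d=2$. Equation (\ref{Omega})
then gives $R^{(2)}_{n,n}(z)\to c^2z^2/4$, so the first term of Eq.~(\ref{F2n})
tends to $\frac14c^2[(\Lambda-\chi-2)^2+1]$. By dominated convergence, the sum
splits into contributions from its two ends. At fixed $n-k$ we have $b\to0$.
Using $\sum_jj^{-3/2}c_j=c^2/2$, this end gives
\[
\tfrac14c^2(\chi^2-2\chi-2-3\nu)+cD\chi .
\]
At fixed $k$ we have $b\to\frac32\ln k$. We write $c_k$ and $D_k$ as sums over
$i+j=k$ and complete the square in the first two terms. With $\bar b=D/c-\Lambda$,
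this end gives
\[
c^2\Big[\tfrac14(\chi+\Lambda+2\bar b)^2-\tfrac12(\chi+\bar b+1)^2
-\tfrac34\nu-\tfrac12\Big]-\tfrac14B .
\]
Adding the three pieces, we obtain the second-order shape of the traveling wave,
\begin{equation}
F_{2,\infty}=\tfrac12(c\chi+D)^2-cD-\tfrac14B
-\tfrac14c^2\big[(\chi+1)^2+\pi^2\big].
\label{F2}
\end{equation}

The moments follow from the substitution $G=t-\ln\sum_{i\le q}\epsilon^iF_{i,n}$
in Eq.~(\ref{main}). It is increasing on $-L\le t\le L^2$, and the rest of the line
contributes less than any power of $\epsilon$. Write $\bar G=G-\gamma$. Up to
$O(\delta^2)$, the moments of $T_n$ are those of $G+\epsilon(c_n\bar G+D_n)$. Up to
$O(\delta^3)$, the moments of $T_\infty$ are those of
\[
G+\epsilon(c\bar G+D)
-\tfrac14\epsilon^2\big\{B+c^2[(\bar G-1)^2+\pi^2]\big\}.
\]
Finally,
$\mu\ln(x_n/y_n)=-\av{T_n}+\pi\epsilon^2\,{\rm Var}\,T_n+O(\epsilon^4)$.
These three facts give Eqs.~(\ref{xn}), (\ref{amp}) and (\ref{var}).

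There is a useful check on the dependence on $n$. For large $n$, the
Euler--Maclaurin formula gives $D_n=D-6\pi n^{-1/2}+\cdots$. The first-order shift
$\epsilon D_n$ thus contains the term $-3\sqrt{2\pi}/(\sigma\sqrt n)$, which is
precisely the universal correction of Ebert and van Saarloos~\cite{EvS}. This is a
check only, since our error bounds do not decay with $n$.

In summary, for large $m$ the law (\ref{km}) holds from the first stage onward, and
its amplitude, the shape of the front and the approach to the traveling wave can be
computed to any order in $\epsilon$. At first order the correlations shift the
Gumbel law and widen it by the factor $1+\epsilon c_n$. At second order they change
its shape. The expansion is asymptotic and $\epsilon$ decreases slowly with $m$, so
it does not provide a value of the amplitude for bisection.

The method extends to other branching models, because the derivation of
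Eq.~(\ref{main}) used only the convolution $W_n=p*w_{n-1}$ and the estimates
(\ref{pois}) and (\ref{local}). When the $V_i$ are independent,
$1-u_n=(1-\lambda_n/m)^m$ and Eq.~(\ref{pois}) is immediate. Consider the directed
polymer on an $m$-ary tree with standard Gaussian bond energies~\cite{DS}. Take
$\sigma^2=2\ln m$, and let the $V_i$ have mean $-\sigma^2$ and variance $\sigma^2$.
Then $h_j(\xi)=e^{-\pi\epsilon^2\xi^2}$, which satisfies Eq.~(\ref{local}). If
${\cal E}_n$ is the ground state energy, the distribution function of
$T_n=-\sigma{\cal E}_n-n\sigma^2+\frac32\ln n+L$ therefore has an expansion
(\ref{main}), with the same $F_{1,n}$ and $F_{2,\infty}$.

We close with an application to random $m$-ary search trees. Let $H_N$ be the
greatest depth of a key after $N$ keys have been inserted, the root having depth
zero. Then, for every $q$,
\begin{equation}
\sup_{n\ge1,\;N\ge m}\big|\Prob(H_N\le n)-P_n(N/m)\big|=O(\delta^{q+1}),
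\label{tree}
\end{equation}
so Eq.~(\ref{main}) gives the height distribution to all orders. To prove this we
use Pittel's embedding in continuous time~\cite{Pittel}. Start with a full root, and
let every gap between keys, including the two outer gaps, receive a new key at rate
one. An empty node fills after a time $\sum_{l=1}^{m-1}E_l/l$, which has the law of
$-\ln r_1$. The first node at depth $n$ thus fills at time $-\ln\ell_n'$, where
$\ell'_n$ is defined like $\ell_n$ but with independent fractions. That model has
the same $p$, and so obeys Eq.~(\ref{main}) with the same polynomials.

The first key reaches depth $n+1$ after a further delay of mean at most $1/m$. Let
$N_n$ be the index of that key. The $N$th key arrives at time $\sum_{l=m}^NE_l/l$,
independently of the sequence of trees, and this time differs from $\ln(N/m)$ by
$O(m^{-1/2})$ in root mean square. Hence $|\ln(N_n\ell'_n/m)|\le m^{-1/4}$ outside
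an event of probability $O(m^{-1/4})$. Now $H_N\le n$ exactly when $N<N_n$. The
approximation in Eq.~(\ref{main}) has a bounded derivative in $t$, so a shift of $t$
by $\mu m^{-1/4}$ is negligible, and Eq.~(\ref{tree}) follows. Thus the height jumps
from $n$ to $n+1$ within a window of relative width of order $1/\ln m$ around
$N=my_n$. Far from these windows it equals the least $n\ge1$ with $N\le my_n$, with
probability tending to one as $m\to\infty$, however large the tree is.

\end{document}
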